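\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\enc}{enc}

\title{Polynomial diffusions whose invariant measures have no large deviation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
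\sloppy

\begin{abstract}
We construct a dissipative polynomial vector field such that, under
small additive Brownian noise, the invariant measures obey no Large
Deviation Principle (LDP), although they are exponentially tight and the
trajectorial LDP holds. Along two sequences of noise levels, the
invariant measures concentrate exponentially fast on two disjoint
half-spaces, so they have no weak limit either. Thus, the finiteness
hypotheses on the limit dynamics that are made in the Freidlin--Wentzell
theory cannot be traded for analyticity of the drift. The construction
uses monodromy to embed a self-simulating machine exactly into a
polynomial flow.
\end{abstract}

\section{Introduction}

Let $b$ be a locally Lipschitz vector field on $\R^d$ such that
\begin{equation}\label{diss}
y\cdot b(y)\le-|y|^2\quad\text{for all large }|y|,
\end{equation}
and let $X^n$, $n\in\mathbb N$, solve the equation
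\begin{equation}\label{sde}
dX^n_t=b(X^n_t)\,dt+\frac1{\sqrt n}\,dW_t,
\end{equation}
where $W$ is a standard $d$-dimensional Wiener process. The $X^n$ obey a
trajectorial LDP. Each of them has a unique invariant measure $\pi^n$,
and the $\pi^n$ are exponentially tight. We ask whether the $\pi^n$ must
obey an LDP.

Freidlin and Wentzell \cite{FW} proved that they do when the
$\omega$-limit sets of $\dot y=b(y)$ lie in finitely many classes of
points that communicate at zero cost. Puhalskii \cite{Puh20} showed that
the mechanism is general. Given a locally finite set of equilibria that
captures the limit dynamics, the balance of probability fluxes across
cuts passes to the large deviation limit and determines it. On the circle,
an explicit formula is available, see Faggionato and Gabrielli \cite{FG}.
Gao and Liu \cite{GL} and Gao and Han \cite{GH} treat the problem as
one of selecting a weak KAM solution. For stochastic partial differential
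equations, Martirosyan obtained the LDP in the presence of finitely many
equilibria \cite{Mar17}, and an upper bound for the Navier--Stokes
equation with nontrivial limit dynamics \cite{Mar18}; see \cite{LLSW} for
a recent account.

Finiteness hypotheses can rarely be checked for a chaotic system, and one
may hope that they are superfluous for the drifts met in practice.
The apparent obstacle is a continuum of classes that has positive length
when measured by the quasipotential. In weak KAM theory, Mather
\cite{Mat04} produced such continua for finitely smooth Lagrangians, and
the phenomenon is that of Whitney's counterexample to Sard's theorem
\cite{Whi35}. Fathi, Figalli and Rifford \cite{FFR} showed that, for
smooth data, the classes form a set of zero length in dimension at most
three, and that the classes of equilibria and of periodic orbits do so in
every dimension. The nonconvergence example of Liu, Tran and Yu
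\cite{LTY} concerns a different selection problem, that for mechanical
Hamiltonians. We have found no counterexample to the LDP for $\pi^n$ in
the literature.

We show that this LDP can fail for a polynomial drift. The difficulty is
that the structure to be built has infinitely many scales, whereas a
polynomial has finitely many coefficients and cannot be cut off. We
therefore let the flow generate the structure by running a fixed finite
program. The operations of the program are realised as the monodromy of a
linear differential equation in a complex variable. They depend only on
homotopy classes, so they remain exact when the controlling vector field
is approximated by a polynomial. A bistable switch records every departure
from the program.

Several ingredients are borrowed. The labyrinth of Section~\ref{s:mach}
is a Whitney arc, in a form close to the labyrinth fractals of Cristea and
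Steinsky \cite{CS}. The idea of a machine that simulates itself at every
scale comes from Hooper \cite{Hoo}, G\'acs \cite{Gac}, and Durand,
Romashchenko and Shen \cite{DRS}. Stacks are stored in numbers as in
Moore \cite{Moo}. The finite control follows Branicky \cite{Bra} and
Gra\c ca, Campagnolo and Buescu \cite{GCB}. No result of these papers is
used.

The paper is organised as follows. Section~\ref{s:main} states the
theorem and outlines the proof. Section~\ref{s:mach} describes the
labyrinth and the machine, and Section~\ref{s:drift} turns them into a
polynomial drift. Section~\ref{s:bounds} contains the probability bounds
and completes the proof. Two elementary estimates are placed in the
appendix.

\section{The failure of the LDP for invariant measures}\label{s:main}

We say that the $\pi^n$ obey an LDP if there is a lower semicontinuous
$I:\R^d\to[0,\infty]$ such that
$\liminf n^{-1}\ln\pi^n(O)\ge-\inf_OI$ for open sets $O$ and
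$\limsup n^{-1}\ln\pi^n(F)\le-\inf_FI$ for closed sets $F$.
Under \eqref{diss}, the process \eqref{sde} does not explode and has a
unique invariant probability measure, see Khasminskii
\cite[Chapters 3, 4]{Kha}. Applying the generator to $e^{n|y|^2/2}$ gives
$\int e^{n|y|^2/2}\pi^n(dy)\le e^{Cn}$, whence exponential tightness.

\begin{theorem}\label{main}
There exist $d$, a polynomial vector field $b$ on $\R^d$ satisfying
\eqref{diss}, an integer $D\ge2$ and $c>0$ such that, for all large
$K\in\K=\{10,10^2,10^3,\dots\}$,
\begin{align}
\pi^n(y:\,y_d>1/2)&\le e^{-cn}\quad\text{if }n=D^{2K},\label{m1}\\
\pi^n(y:\,y_d<1)&\le e^{-cn}\quad\text{if }n=D^{3K/2}.\label{m2}
\end{align}
Consequently, the $\pi^n$ obey no LDP and do not converge weakly.
\end{theorem}

The last assertion follows from the bounds. Under an LDP, \eqref{m1}
would give $\inf_{y_d\le1/2}I=0$ and \eqref{m2} would give
$\inf_{y_d<1}I\ge c$. The weak limit points along the two sequences are
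carried by disjoint half-spaces.

\begin{remark}
Here is an outline of the proof. A part $x\in\R^D$ of the state has no
drift. Other coordinates run a machine which keeps testing that $32^kx$ is
near a periodic pattern, for all $k$ below a depth stored in its memory.
The $k$th test recurs every $O(41^k)$ units of time, whatever the depth.
A failed test throws a switch, which is reset only near $x=0$. To get far
from $0$ without throwing the switch at depth $K$, the point $x$ has to
thread a labyrinth of length roughly $D^K$. Only depths $K\in\K$ are
admitted, and running at depth $K$ periodically requires a kick of size
about $D^{-0.9K}$.

When $n=D^{3K/2}$, the noise supplies these kicks for free, and the
passage has probability $e^{-o(n)}$. When $n=D^{2K}$, the kicks needed at
depths up to $K$ are large deviations, and the labyrinth of depth $10K$ is
too long. The passage then has probability at most $e^{-cn}$. The last
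coordinate converts this difference into \eqref{m1} and \eqref{m2}.
\end{remark}

\begin{remark}
The dimension $d$ is very large and the drift is very special. We make no
claim about the least possible dimension or about generic drifts.
\end{remark}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the largest
modulus of a coordinate. Positive constants $c$ and $C$ may change from
line to line. They may depend on $D$, but not on $n$, $K$ or $k$.

\section{The labyrinth and the machine}\label{s:mach}

Let $m=32$ and $D>33$. In this section, distances, diameters and lengths
refer to $\|\cdot\|$. Let $P_i$ be the following polygonal path in $\R^D$
from $0$ to the $i$th basis vector $\mathbf e_i$. Coordinate $i$ grows to
$3/8$; the other coordinates are raised to $1/8$, one after another;
coordinate $i$ grows to $5/8$; the others are lowered to $0$, one after
another; coordinate $i$ grows to $1$. Put
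\[
\cP=\bigcup_iP_i+\Z^D,\quad
\iota(x)=\inf\{k\ge0:\dist(m^kx,\cP)>1/64\},\quad \chi=\frac m{D-1}.
\]

\begin{lemma}\label{lab}
\begin{enumerate}
\item For every $k\ge0$ and every polygonal path $\Gamma$ of diameter at
least $2$, we have $\int_\Gamma\chi^{\min(\iota(x),k)}\|dx\|\ge1/64$.
\item For every $K$, there is a path $\Gamma_K$ from $0$ to
$4\mathbf e_1$, made of segments parallel to the axes, of length at most
$4D^K$, on which $\|x\|<9/2$ and $\dist(m^kx,\cP)\le1/248$ for all $k<K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is clear for $k=0$; we pass from $k$ to $k+1$. If a point of
$\Gamma$ is farther than $1/32$ from $\cP$, then $\iota=0$ on a piece of
length $1/64$, and we are done. Suppose that $\Gamma$ stays within $1/32$
of $\cP$. Some coordinate $i$ varies by at least $2$, so, after an integer
translation, a subpath crosses the slab $1/4\le x_i\le1/2$ without leaving
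it. On $P_j$ with $j\ne i$, we have $x_i\in[0,1/8]$. Hence, the subpath
stays near a single translate of $P_i$, which we take to be $P_i$. At one
of its ends, all $x_j$ with $j\neq i$ are at most $1/32$, and at the other
they are at least $3/32$. At any point, at most one of them lies in
$(1/32,3/32)$. Thus, $\Gamma$ has $D-1$ nonoverlapping subpaths of diameter
at least $1/16=2/m$. Since $\iota(x)\le1+\iota(mx)$, the induction
hypothesis, applied to these subpaths dilated by $m$, shows that each
contributes at least $\chi/(64m)=1/(64(D-1))$.

For part 2, let $\Gamma_0$ be the segment from $0$ to $4\mathbf e_1$. The
path $\Gamma_k$ consists of edges of the grid $m^{-k}\Z^D$, and we obtain
$\Gamma_{k+1}$ by replacing each edge with a translate of the appropriate
$m^{-k}P_i$. The length is multiplied by $1+(D-1)/4\le D$, the new path is
within $m^{-k}/8$ of the old one, and $m^k\Gamma_{k+1}\subset\cP$. It
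remains to note that $\sum_{j\ge1}m^{-j}/8=1/248$.
\end{proof}

The next lemma supplies the operations of the machine. Let $\ell=10^7$.

\begin{lemma}\label{mono}
There exist rational functions $A(z,s)$ and $B(z)$, with $A$ affine in
$s$ and with poles only at four points
$z=\mathfrak p_1,\dots,\mathfrak p_4$, three loops based at $0$, and an
affine change of the variable $u\in\C$, smooth in $s\in[-9,9]$, with the
following property. In the new variable, continuation of the solutions of
\begin{equation}\label{ode}
du/dz=A(z,s)u+B(z)
\end{equation}
along the loops is given, respectively, by
\[
u\mapsto Z_su=\ell(u-o(s)),\qquad u\mapsto u+1,\qquad
u\mapsto e^{2\pi\ii s}u,
\]
where $o(s)$ is a smooth function with $|o(s)|\le10^{-3}$. The first loop
winds once around $\mathfrak p_1$.
\end{lemma}

\begin{proof}
Let $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$ be the cube roots of
unity, let $\mathfrak p_4=(1+\epsilon)\mathfrak p_2$, and let
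\[
A=\frac{\ln\ell}{2\pi\ii(z-\mathfrak p_1)}+\frac{1/2+s/m}{z-\mathfrak p_3},
\qquad
B=\frac1{2\pi\ii}\Bigl(\frac1{z-\mathfrak p_2}-\frac1{z-\mathfrak p_4}\Bigr).
\]
The $j$th loop runs along the ray towards $\mathfrak p_j$, encircles this
pole alone, and returns. The three continuation maps are affine, with
multipliers $\ell$, $1$ and $-e^{2\pi\ii s/m}$. By variation of constants
and the residue theorem, the constant term of the second map is
$u_1(s)=\exp\int_{\mathfrak p_2}^0A\,dz$, which is nonzero and independent
of $\epsilon$. The other two constant terms are $O(\epsilon)$, uniformly
in $s$. As $|1+e^{2\pi\ii s/m}|\ge1$, the third map has a fixed point
$u_0(s)=O(\epsilon)$. Use the variable $(u-u_0(s))/u_1(s)$, take
$\epsilon$ small, and traverse the third loop $m$ times.
\end{proof}

Note that these objects do not depend on $D$. We now define machines
$\cM_k$, $k\ge0$. Their input is $x\in\R^D$ with $\|x\|\le8$, supplemented
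by the constant $x_0=\frac12\sum_{K\in\K}m^{-K}$. Since $m$ is even,
\begin{equation}\label{alpha}
\cos(2\pi m^kx_0)<-0.99\text{ if }k\in\K,\qquad
\cos(2\pi m^kx_0)>0.99\text{ otherwise}.
\end{equation}
The registers are $r=(S,S',v)\in\C\times\C\times\C^{D+1}$, with
$v=(v_0,\dots,v_D)$. There are eighteen instructions, listed below. Let
$p=41$. A \emph{state} is a pair $(\s s,i)$, where $\s s$ is an
instruction or the sign $\star$, and $1\le i\le p$. We number the states
$1,\dots,779$ and use them also as stack symbols.

The registers $S$ and $S'$ are stacks. \emph{Pushing} $q$ replaces the
value $u$ of a stack with $Z_0^{-1}(u+10q)$, which has modulus less than
$1$ if $|u|\le2$; it requires that $|u|\le2$. \emph{Popping} $q$ is the
inverse map; it requires that the result have modulus at most $2$.
\emph{Reading} $q$ imposes the same requirement as popping and changes
nothing. The results of popping different symbols differ by at least $10$,
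so at most one symbol can be read. The instructions of $\cM_k$ are as
follows.

\begin{itemize}
\item $\s Z^\pm$, $\s T^\pm$ and $\s R^\pm$ replace each $v_i$ with
$Z_{x_i}^{\pm1}v_i$, $v_i\pm1$ and $e^{\pm2\pi\ii m^kx_i}v_i$,
respectively.
\item $\s O$, $\s C$ and $\s C'$ change nothing. They require,
respectively, that $\|v\|\le0.01$, that $(v_1,\dots,v_D)$ be within $0.04$
of $\{(e^{2\pi\ii y_i})_i:y\in\cP\}$, and that
$\operatorname{Re}v_0\le-1/2$.
\item $\s M^+$ pops a symbol from $S$ and pushes it on $S'$, and $\s M^-$
does the reverse. $\s X$ pops two symbols from $S'$ and pushes them back
so that they are interchanged. $\s U$ pops a symbol $q$ from $S$, reads a
symbol $q'$ from $S$, and pushes $\nxt(q,q')$, defined below, on $S$.
\item $\s N$, $\s E^\pm$ and $\s A^\pm$ do nothing. The last four will act
on an additional variable in Section~\ref{s:drift}.
\end{itemize}

Words are executed from left to right. Let
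\begin{gather*}
\Psi(\s M^+)=\s M^+\s M^+\s X\s M^-,\quad
\Psi(\s M^-)=\s M^+\s X\s M^-\s M^-,\quad
\Psi(\s U)=\s M^+\s U\s M^-,\\
\Psi(\s R^\pm)=(\s R^\pm)^m,\quad\Psi(\s A^\pm)=\s E^\pm\s A^\pm,
\end{gather*}
and let $\Psi(\s s)=\s s$ for the other instructions. Define words of
length $p$ by
\begin{align*}
w(\s s)&=\s O\,\s T^+\s R^+\s C\,\s R^-\s T^-\;\s Z^+\Psi(\s s)\,\s Z^-\;
\s N\cdots\s N\;\s U,\\
w(\star)&=\s O\,\s T^+\s R^+\s C'\,\s R^-\s T^-\;\s A^-\s A^-\s A^+\;
\s N\cdots\s N.
\end{align*}
Let $\ins(\s s,i)$ be the $i$th letter of $w(\s s)$, and let
\[
\nxt((\s s,i),q')=
\begin{cases}(\s s,i+1),&i<p,\\(\ins(q'),1),&i=p,\ \s s\ne\star,\\
(\star,1),&i=p,\ \s s=\star.\end{cases}
\]
In one step, the machine in state $q$ executes $\ins(q)$, reads a symbol
$q'$ from $S$, and passes to the state $\nxt(q,q')$.

A \emph{transition} $e$ is a state together with a list of the symbols
popped or read in the step. It has a source state, a target state, an
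invertible affine map $M_e$ that acts on $r$ coordinatewise, and a list of
inequalities for the value of $r$ before the step. There are finitely many
transitions, and two of them with the same source have incompatible stack
inequalities. A \emph{$\delta$-run} is a sequence $(e_j,r_j)$ such that
the target of $e_j$ is the source of $e_{j+1}$,
$\|r_{j+1}-M_{e_j}r_j\|\le\delta$, and $r_j$ satisfies the inequalities of
$e_j$ relaxed by $\delta$.

The machine $\cM_k$ simulates $\cM_{k+1}$. Let $\enc_q(r)$ be obtained
from $r$ by pushing $q$ on $S$ and applying $\s Z^-$. Suppose that $\cM_k$
makes $p$ steps from the state $(\ins(q),1)$ with registers $\enc_q(r)$.
The first six letters restore $v$. Between $\s Z^+$ and $\s Z^-$, the
register $v$ has its unencoded value, and $\Psi(\s s)$ acts on it as $\s s$
does in $\cM_{k+1}$. The words $\Psi(\s M^\pm)$ and $\Psi(\s U)$ park $q$
on $S'$, perform the required operation on the remaining symbols, and
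return $q$ to $S$. The final $\s U$ replaces $q$ with the next state $q^+$
of $\cM_{k+1}$, which is then read. We arrive at the following property.

\begin{itemize}
\item[(S)] The $p$ steps determine a transition $e$ of $\cM_{k+1}$ from
$q$ to $q^+$. They end in the state $(\ins(q^+),1)$, their composite map
is $\enc_{q^+}\circ M_e\circ\enc_q^{-1}$, and every inequality of $e$ is
among those required along the way.
\end{itemize}

In the next two lemmas, $\Lambda\ge64$ is a sufficiently large constant
that \emph{does not depend on $D$}.

\begin{lemma}\label{sound}
Suppose that $\cM_0$ with input $x$ has a $\delta$-run of at least $3p^k$
steps, where $\Lambda^k\delta\le0.01$. Then either $\iota(x)\ge k$, or
there is $l\in\K$ such that $l<k$, $\iota(x)\ge l$, and the instructions
$\s E^\pm,\s A^\pm$ of some stretch of at most $p^{l+1}$ steps form the
word
\begin{equation}\label{word}
\s A^-(\s E^-)^l\s A^-(\s E^+)^l\s A^+.
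\end{equation}
\end{lemma}

\begin{proof}
Consider a $\delta'$-run of $\cM_l$ with $L$ steps, where
$\Lambda\delta'\le0.01$. Either all its states carry the sign $\star$, or
none does. In the latter case, within $p$ steps the machine reads a symbol
$q$ and enters the state $(\ins(q),1)$. From then on, split the run into
blocks of $p$ steps. The linear parts of the $M_e$ are bounded in
$\|\cdot\|$ by an absolute constant, so the errors accumulated in a block
are at most $\Lambda\delta'$. Since different symbols are $10$ apart, a
symbol that has been pushed or read is recognised correctly later in the
block. Therefore, (S) applies, and decoding the registers at the
beginnings of the blocks gives a $\Lambda\delta'$-run of $\cM_{l+1}$ with
at least $L/p-2$ steps.

Iterating, we obtain runs of $\cM_0,\cM_1,\dots$, and we stop at
$\cM_{k-1}$ or at the first run with the sign $\star$. Each run has at
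least $3p-4\geq2p$ steps, so it contains a complete word. If the run of
$\cM_l$ has no $\star$, the letters $\s O\s T^+\s R^+\s C$ yield $y\in\cP$
with
\[
|e^{2\pi\ii m^lx_i}-e^{2\pi\ii y_i}|\le0.05+5\Lambda^l\delta<1/16,
\qquad i=1,\dots,D.
\]
As $|e^{2\pi\ii t}-1|\ge4\dist(t,\Z)$, we get $\dist(m^lx,\cP)\le1/64$. If
the run has the sign $\star$, the letters $\s O\s T^+\s R^+\s C'$ and
\eqref{alpha} show that $l\in\K$. Finally, an instruction $\s A^\pm$ of
$\cM_l$ expands into $p^l$ steps of $\cM_0$, in which the letters
$\s E^\pm,\s A^\pm$ form the word $(\s E^\pm)^l\s A^\pm$. This gives
\eqref{word}.
\end{proof}

\begin{lemma}\label{per}
For $K\in\K$, there exist a periodic sequence $e_0,e_1,\dots$ of
transitions of $\cM_0$ and a smooth function $r_0(x)$ such that, with
$\Pi_j(x)=M_{e_{j-1}}\cdots M_{e_0}$ and $r_j(x)=\Pi_j(x)r_0(x)$, the
following holds.
\begin{enumerate}
\item If $\dist(m^kx,\cP)\le1/200$ for all $k<K$, then $(e_j,r_j(x))$ is
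a $0$-run, $\|r_j(x)\|\le2$, and all inequalities hold with a margin of
$0.005$.
\item The first and second partial derivatives of $r_0(x)$ and of
$\Pi_j(x)^{\pm1}r$ with respect to $(x,r)$ are bounded by $\Lambda^K$ for
$\|x\|\le8$ and $\|r\|\le3$.
\item The instruction of $e_0$ is $\s O$. The letters $\s E^\pm,\s A^\pm$
occur in successive groups $(\s E^\pm)^K\s A^\pm$, each spread over at
most $p^K$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Start $\cM_K$ in the state $(\star,1)$ with $v=0$ and with both stacks at
the fixed point of pushing the symbol $1$. It repeats $w(\star)$, whose
composite map is the identity. Encode this configuration $K$ times to get
a configuration of $\cM_0$ with registers $r_0(x)$. At all levels, the
stacks hold infinite sequences of symbols, so their values have modulus
less than $1$, and the symbols read do not depend on $x$. By (S), the
transitions have period $p^{K+1}$, and $\Pi_{p^{K+1}}(x)$ is the identity.
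Part 3 is seen from $\Psi$.

By downward induction on the level, $\|v\|\le2$ at all steps, and
$\|v\|\le10^{-3}+2/\ell<0.002$ at the beginning of each word. Every test
$\s O,\s C,\s C'$ made by $\cM_0$ copies a test from the first four letters
of a word at some level, with the same value of $v$. Part 1 follows from
\eqref{alpha} and from $2\pi/200+0.002<0.035$.

For part 2, let $j<p^{K+1}$ and write $j$ in base $p$. By (S), $\Pi_j$ is
a composition of $K$ decodings, $K$ encodings, and fewer than $p$ steps of
each of $\cM_K,\dots,\cM_0$. On a single coordinate, each of these at most
$(p+2)(K+1)$ maps and its inverse is affine. Its coefficients depend on
one $x_i$ only, and their derivatives of order $h=0,1,2$ are bounded by an
absolute constant times $m^{hK}$. The product rule gives the bound. The
same argument applies to $r_0$.
\end{proof}

\section{The polynomial drift}\label{s:drift}

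Fix $D\ge\Lambda^{500}$ and put $G=D^{0.9}$. Then $\chi\le D^{-0.99}$.
We first embed $\cM_0$ in a rational system, then make the system
polynomial and dissipative, and finally add the switch.

Number the transitions of $\cM_0$ by $1,\dots,E$. For each $e$, choose a
smooth curve $z_e:\R\to\C^4$ that vanishes outside $[3,7]$, as follows.
Its first three components run through the loops of Lemma~\ref{mono} and
their inverses so as to produce the action of $M_e$ on $S$, $S'$ and $v$.
Its fourth component is the first loop if the instruction of $e$ is
$\s E^+$, is the inverse of that loop if the instruction is $\s E^-$, and
is zero otherwise. Fix $\varsigma<1/8$ such that all components stay
farther than $2\varsigma$ from the poles.

The variables $\xi=(x,\mathfrak c,g,h,z,\tilde r,Y)\in\R^{d_0}$ consist
of $x\in\R^D$, $\mathfrak c\in\C$, $g,h\in\R$, $z\in\C^4$,
$\tilde r=(\tilde S,\tilde S',\tilde v)\in\C^{D+3}$ and
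$Y=(Y^+,Y^-)\in\R^{35}\times\R^{35}$. With a polynomial $f$ and a constant
$\lambda'$ to be chosen, they obey the system $\dot\xi=F_0(\xi)$ given by
\begin{equation}\label{sys}
\begin{gathered}
\dot x=0,\qquad
\dot{\mathfrak c}=(\pi\ii/10+1-|\mathfrak c|^2)\mathfrak c,\qquad
(\dot g,\dot h,\dot z)=f(\xi),\\
\dot u=(A(z_l,s)u+B(z_l))\dot z_l\ \text{ for }\
(u,l,s)=(\tilde S,1,0),\,(\tilde S',2,0),\,(\tilde v_i,3,x_i),\\
\dot Y=\omega\,(Y^+,0)+\lambda'(1-|Y|^2)Y,\qquad
\omega=\frac{\ln G}{2\pi}\operatorname{Im}\frac{\dot z_4}{z_4-\mathfrak p_1}.
\end{gathered}
\end{equation}
The \emph{clock} $\theta=(10/\pi)\arg\mathfrak c$ is defined modulo $20$
and has unit speed. One turn of the clock will be one step of the machine,
with $g$ holding the state and $h$ the transition.

When $\|z\|\le2\varsigma$, continue $\tilde r$ by \eqref{ode} along the
segment from $z$ to $0$ and make the change of variable of
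Lemma~\ref{mono}. Call the result $\bar r$. Similarly, let
\[
\bar y=G^{-\frac1{2\pi}\arg(1-z_4/\mathfrak p_1)}\,Y^+/|Y^-|,\qquad
\bar\rho=|\bar y|\in[0,\infty].
\]
When $\theta\in[-2,22]$ and $\|z-z_e(\theta)\|\le2\varsigma$, define $r_e$
and $y_e$ in the same way, using the segment from $z$ to $z_e(\theta)$
followed by the curve $z_e$ run backwards to its start. By Cauchy's
theorem, these functions are locally independent of $\theta$. Hence,
\emph{$r_e$ and $y_e$ are exact first integrals of \eqref{sys}, whatever
$f$ is}. For $\theta\le3$, we have $(\bar r,\bar y)=(r_e,y_e)$. For
$\theta\ge7$, we have $\bar r=M_er_e$ and $\bar y=G^\epsilon y_e$, where
$\epsilon=\pm1$ for the instruction $\s E^\pm$ and $\epsilon=0$ otherwise.

Choose $B_0$ such that $\|\tilde r\|\le B_0-1$ whenever $\|x\|\le8$,
$\|z-z_e(\theta)\|\le\varsigma$ and $\|r_e\|\le3$. Let $\cN$ be the
bounded open set of those $\xi$ which meet the following conditions.
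\begin{itemize}
\item[(N1)] $\|x\|<8$, $\|\tilde r\|<B_0$,
$|\mathfrak c|,|Y|\in(1/2,2)$ and $g,h\in(-1,E+2)$.
\item[(N2)] If $\theta\in[-2,12]$, then $|h-e|<\varsigma$ and
$\|z-z_e(\theta)\|<\varsigma$ for some transition $e$.
\item[(N3)] If $\theta\in[8,22]$, then $|g-q|<\varsigma$ for some state
$q$, and $\|z\|<\varsigma$.
\item[(N4)] If $\theta=10$, then $q$ is the target of $e$. If $\theta=0$,
then $q$ is the source of $e$ and $\bar r$ satisfies the inequalities of
$e$ strictly; moreover, $\bar\rho<1$ if the instruction is $\s A^-$, and
$\bar\rho>2$ if it is $\s A^+$.
\end{itemize}
Define a compact set $\cN_0\subset\cN$ by tightening these conditions. In
(N1), require $\|x\|\le5$, $\|\tilde r\|\le B_0-1$,
$|\mathfrak c|,|Y|\in[3/4,3/2]$ and $g,h\in[0,E+1]$. Replace
``$<\varsigma$'' with ``$\le\varsigma/2$''. In (N4), require a margin of
$0.004$, and $\bar\rho\le1/2$ or $\bar\rho\ge3$, respectively. Replace each
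of the four sets of clock readings with its open $1$-neighbourhood.

We now choose $f$. Let $\phi$ be continuous and $20$-periodic, with values
in $[0,1]$, equal to $1$ on $[4,6]$ and to $0$ on $[6.5,23.5]$. Take
continuous functions rd, tar and sel with values in $[1,E]$ such that
$\mathrm{rd}(t)=j$ within $1/4$ of an integer $j\in[1,E]$;
$\mathrm{tar}(h)$ is the target of $e$ if $|h-e|\le1/4$; and
$\mathrm{sel}(g,\bar r)=e$ if $g$ is within $1/4$ of the source of $e$ and
$\bar r$ satisfies the stack inequalities of $e$. Let $f_z(h,\theta)$ be
continuous, equal to $z_e(\theta)$ if $|h-e|\le1/4$, and zero for
$\theta\in[7,23]$. Put
\begin{align*}
f_g&=\phi(\theta)\,\mathrm{tar}(h)+(1-\phi(\theta))\,\mathrm{rd}(g),\\
f_h&=\phi(\theta-10)\,\mathrm{sel}(g,\bar r)+(1-\phi(\theta-10))\,\mathrm{rd}(h).
\end{align*}
Take $\lambda$ with $(E+1)e^{-\lambda}\le\varsigma/8$ and
$\sup_{e,\theta}\|z_e'(\theta)\|\le\lambda\varsigma/8$. By the Weierstrass
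theorem, there is a polynomial $f$ with
\begin{equation}\label{f}
\|f-\lambda(f_g-g,f_h-h,f_z-z)\|\le\lambda\varsigma/8
\quad\text{on }\overline\cN.
\end{equation}
Let $\lambda'=1+10\sup_{\cN}|\omega|$. In $\cN$, the flow then points
strictly into the region $0.8\le|Y|^2\le1.2$ on its boundary.

The field $F=|x|^2\prod_{l,j}|z_l-\mathfrak p_j|^2F_0$ is polynomial. We
pass to homogeneous coordinates $V=(V_0,V')\in\R^{d_0+1}$, with
$\xi=V'/V_0$ for $V_0>0$. Blocks of $V'$ are denoted by $V_x$, $V_Y$, and
so on. We regard $\cN$ and $\cN_0$ as subsets of the upper half of the
unit sphere, and write $V\in\cN$ if $V/|V|\in\cN$. Let
$\tilde F(V)=(0,V_0^{\deg F}F(V'/V_0))$ and
\[
b_V(V)=|V|^2\tilde F(V)-(V\cdot\tilde F(V))V+(1-|V|^{2J})V,
\]
with $J$ to be chosen. Along $b_V$,
\begin{equation}\label{kappa}
\dot\xi=\kappa F_0(\xi),\qquad
\kappa=|V|^2V_0^{\deg F-1}|x|^2\prod_{l,j}|z_l-\mathfrak p_j|^2 .
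\end{equation}
If $V\in\cN$ and $V$ is in the \emph{shell} $1/2\le|V|\le2$, then
$c|x|^2\le\kappa\le C$.

It remains to add the switch. The speed of $V/|V|$ in the shell has a
bound $L_0$ that does not depend on $J$. Let $2\varsigma'$ be the distance
from $\cN_0$ to the complement of $\cN$ in the sphere, let
$t_*=\min(1,\varsigma'/(2L_0))$, and let
$\mathcal R=\overline\cN\cap\{\|x\|\le1/2\}$. By Urysohn's lemma, there is
a continuous function $a^\circ\ge-1$ on the sphere such that
\begin{gather*}
a^\circ\le0\text{ on }\cN_0,\qquad a^\circ=-1\text{ on }\cN_0\cap\{x=0\},
\qquad a^\circ\ge0\text{ outside }\mathcal R,\\
a^\circ\ge2+5/t_*\text{ within $\varsigma'$ of the complement of }\cN.
\end{gather*}
Let $a(V)$ be a polynomial within $0.01$ of $a^\circ(V/|V|)$ in the shell,
and take $J>\deg a$. Define
\[
U=(V,\eta)\in\R^{d_0+2},\qquad b_U(U)=\bigl(b_V(V),\ \eta-\eta^3+a(V)\bigr).
\]
Since $V\cdot b_V=(1-|V|^{2J})|V|^2$, we have
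$U\cdot b_U(U)\le C-c|U|^4$. Let $U_t$ be the diffusion \eqref{sde} with
drift $b_U$, and let $\mu^n$ be its invariant measure. The component $V_t$
is a diffusion in its own right, and so is $|V_t|$.

Let $\mathcal Z$ be the set of $(V,\eta)$ such that $|V|=1$,
$V\in\cN_0$, $x=0$, and $\eta$ is the unique real root of
$\eta-\eta^3+a(V)$. This root lies in $(-1.4,-1.3)$. The points of
$\mathcal Z$ are equilibria, and they can be reached for free.

\begin{lemma}\label{access}
For any $R,\sigma>0$, there exist $T,\epsilon_0,c>0$ such that
$\bP_y(|U_T-y'|\le n^{-1/2})\ge c\,e^{-\sigma n}$ for all $n$, whenever
$|y|\le R$ and $y'$ is within $\epsilon_0$ of $\mathcal Z$.
\end{lemma}

\begin{proof}
Call $\int|\dot\varphi-b_U(\varphi)|^2dt$ the action of a path $\varphi$.
In a bounded set, a segment of length at most $\epsilon$, traversed in time
$\epsilon$, has action $O(\epsilon)$. We first join a given $y$ to a given
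$y'\in\mathcal Z$ with arbitrarily small action, letting $\eta$ follow its
own equation. Using short segments and the flow, we bring $V$ to the unit
sphere. The drift of the block $(V_0,V_x)$ is a scalar multiple of that
block. Choose a skew-symmetric matrix $\Theta$ acting on this block such
that $e^\Theta$ turns it into a multiple of $(1,0)$, and add the drift
$\epsilon\Theta V$ for time $1/\epsilon$. This costs $O(\epsilon)$ and
ends on the sphere $\{V_x=0,|V|=1\}$, where $b_V=0$. We slide slowly along
this sphere to the $V$-component of $y'$, wait until $\eta$ is close to its
equilibrium, and finish with a short segment.

Apply this to all pairs from finite nets in the ball $|y|\le R$ and in
$\mathcal Z$. Equalise the durations by waiting in $\mathcal Z$, and attach
short segments at both ends. All the required $y$ and $y'$ are thereby
joined, in a fixed time and within a fixed bounded set, with action at most
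$\sigma/2$. Part 2 of Lemma~\ref{girs} concludes the proof.
\end{proof}

\section{The bounds on the invariant measures}\label{s:bounds}

Define an open set and a compact subset of it by
\begin{align*}
\mathcal G&=\{V_0>0,\ \|x\|>3,\ \eta<0\},\\
\mathcal K&=\{V\in\cN_0,\ 3/4\le|V|\le3/2,\ \|x\|\ge7/2,\ -2\le\eta\le-1/2\}.
\end{align*}
The variables $\beta_j=n^{-1/2}\sup_{j\le t\le j+1}|W_t-W_j|$ are
independent, and $\bE e^{c_0n\beta_j^2}\le2$ for some $c_0>0$. We use the
following evident fact without comment: if the drift of a scalar variable
is bounded away from zero on an interval and the $\beta_j$ are small
enough, then the variable cannot cross the interval against the drift.
The clock is now lifted to a continuous real-valued process.

Let $T_k=T_0D^{k/100}$ and $\delta_k=\delta D^{-0.95k}$.

\begin{lemma}\label{window}
If $T_0$ is large enough, then the following holds for all small
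$\delta$. Let $k\ge1$ and $j$ be integers. Suppose that, for
$|t-j|\le T_k$, the point $V_t$ is in $\cN$ and in the shell, and
$\|x_t\|\ge1/2$. Suppose also that $\beta_i\le\delta_k$ for
$|i-j|\le T_k+1$. Then every point $\bar x$ of the segment $[x_j,x_{j+1}]$
has $\iota(\bar x)\ge k$. If $k\in\K$, then $\iota(\bar x)\ge5k$.
\end{lemma}

\begin{proof}
Here $c\le\kappa\le C$. By Lemma~\ref{path} and \eqref{kappa}, the clock
never falls back by as much as $1$, each of its turns takes time at most
$C$, and there are at least $3p^{5k}$ turns if $T_0$ is large. Also,
$\|x_t-\bar x\|\le CT_k\delta_k$ throughout. Let $t_i$ and $t_i'$ be the
first times at which the clock shows $20i$ and $20i+10$. By (N2) and
continuity, $h$ stays near a single transition $e_i$ on $[t_i,t_i']$. By
(N3), $g$ stays near a single state on $[t_i',t_{i+1}]$, and by (N4) this
state is the target of $e_i$ and the source of $e_{i+1}$. On
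$[t_i,t_{i+1}]$, the point $z$ stays within $\varsigma$ of
$z_{e_i}(\theta-20i)$, so the first integral $r_{e_i}$ changes by at most
$C\delta_k$. Therefore, $(e_i,\bar r_{t_i})$ is a $CT_k\delta_k$-run of
$\cM_0$ with the constant input $\bar x$. As
$\Lambda^{5k}CT_k\delta_k\le CT_0\delta$, Lemma~\ref{sound} applies with
$5k$ in place of $k$.

Suppose that its second alternative holds with $l\le k$. At the first
letter of \eqref{word}, we have $\bar\rho<1$. As long as
$\bar\rho_{t_i}\le2$, Lemma~\ref{path} applied to $y_{e_i}$ gives
$\bar\rho_{t_{i+1}}\le G^\epsilon\bar\rho_{t_i}+C\delta_k$, where
$\epsilon=\pm1$ for $\s E^\pm$ and $\epsilon=0$ otherwise. The $l$
contractions precede the $l$ expansions. By induction, up to and including
the last letter of \eqref{word},
\[
\bar\rho_{t_i}\le1+Cp^{l+1}G^l\delta_k\le1+C\delta<2.
\]
This contradicts (N4). Hence, either $\iota(\bar x)\ge5k$, or
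$\iota(\bar x)\ge l$ for some $l\in\K$ with $k<l<5k$. There is no such $l$
if $k\in\K$.
\end{proof}

\begin{lemma}\label{upper}
For large $K\in\K$ and $n=D^{2K}$, we have $\mu^n(\mathcal G)\le e^{-cn}$.
\end{lemma}

\begin{proof}
Let $U$ be stationary, and let $\mathcal E$ be the event that
$\beta_j\le\delta$ for all $j\le n^2$ and $V$ stays in the shell during
$[0,n^2]$. The invariant density of $|V|$ is proportional to
$s^{d_0}\exp(n(s^2-s^{2J+2}/(J+1)))$. Thus, $|V_j|\in[3/4,3/2]$ at all
integer times $j\le n^2$, except with probability $e^{-cn}$. It follows
that $\bP(\mathcal E^c)\le e^{-cn}$ for each small $\delta$. We work on
$\mathcal E\cap\{U_{n^2}\in\mathcal G\}$. Since $a\ge-1.01$, the cubic
term ensures that $\eta_t\ge-3$ for $t\ge1$.

Let $t_0$ be the last time in $[2,n^2]$ at which $V\in\mathcal R$, with
$t_0=2$ if there is none. We claim that $V_t\in\cN$ for all
$t\in(t_0,n^2]$. Suppose that $V_t\notin\cN$. By Lemma~\ref{path}, $V/|V|$
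is within $\varsigma'$ of the complement of $\cN$ during $[t-t_*,t]$.
There, the drift of $\eta$ exceeds $5/t_*$ while $\eta\le1$, so $\eta$
reaches $1$. From then on, $a\ge-0.01$, so the drift is at least $0.2$ on
$[1/4,3/4]$, and $\eta$ stays above $1/4$. This contradicts
$\eta_{n^2}<0$.

The coordinate $x_1$ is a first integral whose gradient does not vanish.
For a large fixed $\gamma$, the generator applied to $e^{\gamma x_1}$ is
therefore at least $c/n$ on the part of the shell where $V\in\cN$. The mean
exit time from this set is at most $Cn$. By the Markov property, the
probability of staying in it during $(2,n^2]$ is at most $e^{-cn}$. We may
thus assume that $V_{t_0}\in\mathcal R$. Let $j_0=\lfloor t_0\rfloor+1$.
Then $\|x_{j_0}\|\le1$, $\|x_{n^2}\|>3$, and $\|x\|>1/2$ on $[j_0,n^2]$.

For $j_0\le j<n^2$, let $k_j$ be the largest $k\in[1,K]$ such that
$[j-T_k-1,j+T_k+1]\subset[j_0,n^2]$ and $\beta_i\le\delta_k$ for
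$|i-j|\le T_k+1$. Put $k_j=0$ if there is no such $k$. Then
$\|x_{j+1}-x_j\|\le C\delta_{k_j}$. Let $N_k$ be the number of $i\le n^2$
with $\beta_i>\delta_k$. For $k<K$, at most $CT_{k+1}(1+N_{k+1})$ indices
$j$ have $k_j=k$. Apply part 1 of Lemma~\ref{lab}, with $5K$ in place of
$k$, to the polygonal path through the $x_j$. By Lemma~\ref{window},
\[
\frac1{64}\le C\sum_{k<K}\chi^k\delta_kT_{k+1}(1+N_{k+1})+Cn^2\chi^{5K},
\]
with $C$ independent of $\delta$. Let
$\Sigma=\sum_{i\le n^2}\beta_i^2\mathbf 1_{\{\beta_i>\delta_K\}}$. We have
$\chi^k\delta_kT_{k+1}\le C\delta D^{-1.93k}$ and
$N_{k+1}\le C\delta^{-2}D^{1.9k}\Sigma$, so
\[
\frac1{64}\le C\delta+C\delta^{-1}\Sigma+CD^{-0.95K}.
\]
Fix $\delta$ so small that the first term is less than $1/200$. Then
$\Sigma\ge c$ for large $K$. On the other hand,
$n\delta_K^2=\delta^2n^{1/20}$, so
\[
\bE e^{c_0n\Sigma/2}\le\bigl(1+2e^{-c_0n\delta_K^2/2}\bigr)^{n^2+1}\le C.
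\]
Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lower}
Let $R,\sigma>0$. For large $K\in\K$ and $n=D^{3K/2}$, there is
$t_n\in[1,n^2]$ such that, for all $|y|\le R$,
\[
\bP_y(U_t\in\mathcal K\text{ for all }t\in[t_n-1,t_n])\ge e^{-\sigma n}.
\]
\end{lemma}

\begin{proof}
Take $\epsilon_0$ from Lemma~\ref{access}, applied with $\sigma/2$, and
fix a small $\epsilon>0$. Constants in this proof may depend on
$\epsilon$. Let $\varphi_t$, $0\le t\le\cT$, run with speed
$\nu=D^{-1.2K}$ along the part of $\Gamma_K$ that follows its last point
with $\|x\|=\epsilon$. Then $3/\nu\le\cT\le4D^{2.2K}$. Take $e_j$, $r_j$
and $\Pi_j$ from Lemma~\ref{per}. Let $V^*$ be the unit vector for which
$x=\varphi_0$, $\mathfrak c=1$, $g$ is the source of $e_0$, $h=e_0$, $z=0$,
$\bar r=r_0(x)$ and $|Y^+|^2=|Y^-|^2=1/2$. It belongs to $\cN_0$. By
compactness of $\cN_0$, if $\epsilon$ is small, then for every $K$ there is
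$\eta^*\in(-1.4,-1.3)$ such that $U^*=(V^*,\eta^*)$ is within $\epsilon_0$
of $\mathcal Z$. By the Markov property, it suffices to show that, from
any point within $n^{-1/2}$ of $U^*$, the process lies in $\mathcal K$
during $[\cT-1,\cT]$ with probability at least $e^{-o(n)}$.

We steer the process by an additional drift $u_t$, and denote the
resulting law by $\bQ$. Say that step $j$ is current if $20j$ is the
largest multiple of $20$ reached by the clock, step $0$ being current at
the start. During step $j$, let
\[
\Phi=\bigl(x,\ \Pi_j(x)^{-1}r_{e_j}-r_0(x)\bigr),\qquad
\Delta_t=\Phi(V_t)-(\varphi_t,0).
\]
The function $\Phi$ is a first integral, and its definitions for
successive steps agree near the moment of change. By part 2 of
Lemma~\ref{per}, its first and second derivatives are bounded by
$C\Lambda^K$. Its Jacobian with respect to $(V_x,V_{\tilde r})$ has an
inverse bounded by $C\Lambda^{2K}$. Let $u_t$ act on these coordinates
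only, and let it be determined by
$\nabla\Phi\,u_t=(\dot\varphi_t,0)-\nu\Delta_t$. We switch it off at the
time $\tau$, which is the minimum of $\cT$ and the first time that one of
the following occurs:
\begin{itemize}
\item[(a)] $|\Delta|$ reaches $D^{-K/100}$;
\item[(b)] the increment of the noise since the last integer time reaches
$n^{-1/4}$ in norm;
\item[(c)] the clock first shows $20j-2$, the instruction of $e_j$ is
$\s A^\pm$, and $\bar\rho^{\pm1}<4$;
\item[(d)] $V$ leaves $\cN$ or the interior of the shell, or the distance
from $z$ to $z_{e_j}(\theta-20j)$ reaches $\varsigma$ during step $j$.
\end{itemize}
We have $|u_t|\le C\Lambda^{2K}\nu$, so
$\int_0^\tau|u_t|^2dt\le CD^{-0.19K}\to0$. By part 1 of Lemma~\ref{girs},
it is enough to prove that the required event has $\bQ$-probability tending
to $1$.

We first check that (d) is never the cause of stopping. Before $\tau$, we
have $\|x\|\ge\epsilon/2$, so $c\le\kappa\le C$. We also have
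$\dist(m^kx,\cP)\le1/200$ for $k<K$, and $r_{e_j}$ is within
$C\Lambda^KD^{-K/100}=o(1)$ of $r_j(x)$. On the time scale
$\int\kappa\,dt$, by Lemma~\ref{path}, the clock and the variables
$\mathfrak c,g,h,z,Y$ satisfy \eqref{sys} up to perturbations that are
$o(1)$ uniformly on intervals of bounded length.

Suppose that, at the beginning of step $j$, the variables $g,h,z$ are
within $\varsigma/3$ of the source of $e_j$, of $e_j$ and of $0$,
respectively. We use \eqref{f}. Until the clock reading $13$, we have
$f_h=e_j$, so $h$ stays within $\varsigma/2$ of $e_j$. Consequently, $z$
stays within $\varsigma/2$ of $z_{e_j}(\theta)$ during the whole step.
Until the reading $3$, the variable $g$ stays within $\varsigma/2$ of the
source. On $[4,6]$, the function $f_g$ equals the target of $e_j$, so $g$
is within $\varsigma/3$ of the target by the reading $5$, and it stays
there for the rest of the step. Next, $\bar r$ is then within $o(1)$ of
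$r_{j+1}(x)$ from the reading $7$ on, so $\mathrm{sel}(g,\bar r)=e_{j+1}$.
In the same way as for $g$, the variable $h$ is within $\varsigma/3$ of
$e_{j+1}$ from the reading $15$ on. By the end of the step,
$\|z\|\le\varsigma/3$, so the supposition is reproduced.

The variables $|\mathfrak c|$, $|Y|$ and $|V|$ are kept in $[3/4,3/2]$ by
their radial drifts. The requirements of $\cN_0$ on $\bar r$ follow from
part 1 of Lemma~\ref{per}. Those on $\bar\rho$ follow from the absence of
(c), by Lemma~\ref{path} applied to $\bar y$ or to its counterpart with
$Y^+$ and $Y^-$ interchanged. Thus, $V_t\in\cN_0$ up to time $\tau$. Then
$-1.01\le a\le0.01$, which keeps $\eta$ in $[-2,-1/2]$. So (d) does not
occur, and the required event holds if none of (a), (b), (c) does.

The probability of (b) is at most $C\cT e^{-c\sqrt n}\to0$. For (a),
It\^o's formula gives
\[
d\Delta_t=-\nu\Delta_t\,dt+O(\Lambda^K/n)\,dt+n^{-1/2}\nabla\Phi\,dW_t .
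\]
The drift of $|\Delta|^{10}$ is thus at most
$-10\nu|\Delta|^{10}+C\Lambda^{2K}n^{-1}|\Delta|^8\le
C\nu(\Lambda^{2K}/(n\nu))^5$. Since $n\nu=D^{0.3K}$, $\nu\cT\le4D^K$ and
$|\Delta_0|\le C\Lambda^Kn^{-1/2}$, the probability of (a) is at most
\[
CD^{K/10}\bigl(\Lambda^{10K}n^{-5}+D^K\Lambda^{10K}D^{-1.5K}\bigr)\to0 .
\]

It remains to treat (c). Let $\psi=|V_{Y^-}|^2/|V_{Y^+}|^2$, and let
$\Omega_t$ be a continuous branch of
$(2\pi)^{-1}\ln G\,\arg(z_4-\mathfrak p_1)$. Then $\psi e^{2\Omega}$ is a
first integral, and $u_t$ affects neither factor. As the blocks
$V_{Y^\pm}$ have dimension $35$, they never vanish, and the Laplacian of
$\psi^{16}$ equals
\begin{equation}\label{lap}
(2080\,\psi^{15}-32\,\psi^{16})(1+\psi)/|V_Y|^2 .
\end{equation}
Before $\tau$, we have $c\le|V_Y|\le C$. The drift of $\psi^{16}$ is
therefore at most $C(1+\psi^{16})-cn^{-1}\psi^{17}\le Cn^{16}$. Hence,
$\bE_\bQ\psi_{\tau'}^{16}\le Cn^{16}\cT$ for every stopping time
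$\tau'\le\tau$.

Consider one group $(\s E^+)^K\s A^+$. Let $\tau_1$ be the time at which
its first step begins, and let $\tau_2$ be the time at which (c) is checked
for its last letter, both truncated at $\tau$. Then
$\tau_2-\tau_1\le T:=Cp^K\le n$. On $[\tau_1,\tau_2]$, we have
$\Omega_t-\Omega_{\tau_1}\le K\ln G+C$, and if the check takes place, then
$\Omega_{\tau_2}-\Omega_{\tau_1}\ge K\ln G-C$. Let
$\Upsilon_t=\psi_t^{16}e^{32(\Omega_t-\Omega_{\tau_1})}$. The factors
depend on disjoint sets of coordinates, so, by \eqref{lap}, the drift of
$\Upsilon$ is at most
\[
Cn^{-1}(\psi^{16}+\psi^{15})e^{32(\Omega_t-\Omega_{\tau_1})}
\le C\Upsilon_t/T+CT^{15}n^{-16}G^{32K}.
\]
Consequently,
$\bE_\bQ\Upsilon_{\tau_2}\le Cn^{16}\cT+C(T/n)^{16}G^{32K}$. If this group
causes (c), then $\psi_{\tau_2}\ge c$, so $\Upsilon_{\tau_2}\ge cG^{32K}$.
This has probability at most $C(D^{-4.8K}\cT+(T/n)^{16})$. The groups
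$(\s E^-)^K\s A^-$ are treated in the same way, with $1/\psi$ and $-\Omega$
in place of $\psi$ and $\Omega$. At most $C\cT$ groups begin before $\tau$,
and $\cT^2\le16D^{4.4K}$. So the probability of (c) tends to $0$.
\end{proof}

Lemmas~\ref{upper} and \ref{lower} already rule out an LDP for the
$\mu^n$. One more coordinate gives the stronger assertion of the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal G'\supset\mathcal K$ be an open set with compact closure in
$\mathcal G$. Choose $R$ such that $\mathcal G'\subset\{|U|\le R-1\}$ and
$\mu^n(|U|>R-1)\le e^{-n}$. Observe the stationary process $U$ on a
sufficiently fine grid of times, and require the $\beta_j$ to be small.
This gives $c_1>0$ such that, for $T\ge1$, the probability that $U$ leaves
the ball $|U|\le R$ during $[0,T]$ is at most $CTe^{-c_1n}$. By
Lemma~\ref{upper}, the same bound holds for the probability of visiting
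$\mathcal G'$ when $n=D^{2K}$.

Let $\epsilon>0$ be small. Take a polynomial $\tilde a(U)$ such that, in
the ball $|U|\le R$, we have $\tilde a\ge-\epsilon^3$ everywhere,
$\tilde a\le\epsilon^3$ outside $\mathcal G'$, and $\tilde a\ge20$ on
$\mathcal K$. Let $\varpi(U)=(|U|^2/(2R^2))^{J'}$, with $J'$ so large that
$\varpi\le\epsilon^3$ for $|U|\le R$ and $\varpi\ge\tilde a^2$ for
$|U|\ge2R$. Put $d=d_0+3$, $y=(U,\zeta)$ and
\[
b(y)=\bigl(b_U(U),\ \zeta(\epsilon^2-(\zeta-1)^2)+\tilde a(U)-\varpi(U)\zeta\bigr).
\]
The last component times $\zeta$ is at most $C-\zeta^4/2$, so \eqref{diss}
holds. The $U$-marginal of $\pi^n$ is $\mu^n$. As in \cite{Puh20}, we use
the balance of fluxes for the stationary process:
\begin{equation}\label{bal}
\bP(\zeta_0\in\Gamma,\ \zeta_T\notin\Gamma)
=\bP(\zeta_0\notin\Gamma,\ \zeta_T\in\Gamma).
\end{equation}

Let $n=D^{2K}$, $T=4\epsilon^{-2}$ and $\Gamma=(1/2,\infty)$. Let
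$\mathcal E'$ be the event that $U$ stays in the ball and outside
$\mathcal G'$ during $[0,T]$. On $\mathcal E'$, the drift of $\zeta$ is at
most $-0.03$ on $[1/4,3/4]$. So the right-hand side of \eqref{bal} is at
most $CTe^{-c_2n}$, where $c_2\in(0,c_1]$ does not depend on $\epsilon$.
On the same event, the drift is at most $3\epsilon^2$ for $\zeta\ge0$ and
at most $-\zeta^3/3$ for $\zeta\ge3$. With the additional drift
$-4\epsilon^2$, we would have $\zeta_T\le1/2$ with probability at least
$1/2$, for any $\zeta_0$. Condition on $\zeta_0$ and on the path of $U$,
and apply part 1 of Lemma~\ref{girs}. The left-hand side of \eqref{bal} is
seen to be at least
$\frac14e^{-64\epsilon^2n}(\pi^n(\zeta>1/2)-CTe^{-c_1n})$. Fixing
$\epsilon$ with $64\epsilon^2<c_2$, we obtain \eqref{m1}.

Let $n=D^{3K/2}$, $T=t_n$ and $\Gamma=(-\infty,1)$. While $|U|\le R$, the
drift of $\zeta$ is at least $\epsilon^2/4$ for $|\zeta-1|\le\epsilon/2$.
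So the right-hand side of \eqref{bal} is at most $Cn^2e^{-c_3n}$ for some
$c_3>0$. While $U\in\mathcal K$, the drift is at least
$17+\max(-\zeta,0)^3$ for $\zeta\le2$. If $U\in\mathcal K$ during
$[t_n-1,t_n]$, then $\zeta_{t_n}\ge1$ with conditional probability at least
$1/2$, whatever $\zeta_{t_n-1}$ is. By Lemma~\ref{lower} with
$\sigma=c_3/2$, the left-hand side of \eqref{bal} is at least
$\frac12e^{-c_3n/2}(\pi^n(\zeta<1)-e^{-n})$. This proves \eqref{m2}.
\end{proof}

\appendix
\section{On small perturbations of the drift}

The first lemma compares a perturbed path with the flow. The second bounds
the price of steering.

\begin{lemma}\label{path}
Let $y_t=y_0+\int_0^tb(y_s)\,ds+w_t$ for $t\le1$, where $w$ is continuous
and $|w_t|\le\beta$. Suppose that the $\beta$-neighbourhood of the path
lies in a compact set near which $b$ is $C^1$ and $\Phi$ is $C^2$. Then
\[
\Bigl|\Phi(y_t)-\Phi(y_0)-\int_0^t(b\cdot\nabla\Phi)(y_s)\,ds\Bigr|\le C\beta,
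\]
where $C$ depends only on the corresponding norms of $b$ and $\Phi$ on
that set.
\end{lemma}

\begin{proof}
The path $\tilde y=y-w$ has the derivative $b(y_t)$. Apply the chain rule
to $\Phi(\tilde y_t)$ and use that $|\tilde y_t-y_t|\le\beta$.
\end{proof}

\begin{lemma}\label{girs}
\begin{enumerate}
\item Let $\bQ$ be the law on $[0,T]$ obtained from \eqref{sde} by adding
an adapted drift $u_t$ with $\int_0^T|u_t|^2dt\le H$, where $H$ is a
constant. Then $\bP(\mathcal E)\ge\bQ(\mathcal E)^2e^{-nH}$ for every event
$\mathcal E$. The same holds if $b$ depends on time.
\item If $\varphi$ is a Lipschitz path in a fixed bounded set and
$X^n_0=\varphi_0$, then
\[
\bP(|X^n_T-\varphi_T|\le n^{-1/2})\ge
c\exp\Bigl(-2n\int_0^T|\dot\varphi_t-b(\varphi_t)|^2dt\Bigr),
\]
where $c>0$ depends only on $T$, on $b$ and on the set.
\end{enumerate}
\end{lemma}

\begin{proof}
By Girsanov's theorem, $d\bQ/d\bP$ is the exponential martingale of
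$\sqrt n\int u\cdot dW$, so its second moment is at most $e^{nH}$. Part 1
follows from the Cauchy--Schwarz inequality. For part 2, take
$u_t=\dot\varphi_t-b(X^n_t)$ until $|X^n_t-\varphi_t|$ reaches $n^{-1/2}$,
and $u_t=0$ afterwards. Then one may take
$H=2\int_0^T|\dot\varphi_t-b(\varphi_t)|^2dt+CT/n$. Under $\bQ$, the process
$\sqrt n(X^n-\varphi)$ is a Wiener process until it leaves the unit ball,
and it stays in that ball up to time $T$ with a fixed positive probability.
\end{proof}

\end{document}
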